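\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}

\begin{document}
\title{The Piano Movers' Problem for a Dubins Car is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Dubins car} moves forward with bounded turning radius. We show that it is PSPACE-hard to decide whether one such car can get from one configuration to another among polygonal obstacles in the plane. The body of the car is fixed: it may be a line segment, or a hexagon obtained by slightly denting the sides of a slender rectangle. Nothing is required of the length of the path. Without the curvature constraint, the same question is decidable in polynomial time.

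It remains PSPACE-hard to distinguish instances solvable with clearance $\xi$ from instances that stay unsolvable when all constraints are relaxed by $\xi$, where $\xi$ is given in binary. A search through discrete curvature-constrained paths makes this distinction in polynomial space, so this version of the problem is PSPACE-complete.
\end{abstract}

\section{Introduction}
The first question about a vehicle among obstacles is whether it can reach its destination at all. For a rigid polygon that translates and rotates freely in the plane, this is the piano movers' problem, and it has a polynomial-time solution~\cite{ss}. A bound on the turning radius does not change the answer if the vehicle can reverse and the free space is open, because small maneuvers can imitate any motion~\cite{lsl}. An aircraft, or a car without a reverse gear, has no such maneuvers. We show that for these vehicles the question is as hard as any problem in polynomial space, although the configuration space has only three dimensions.

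\paragraph{Bodies and motions}
Put $\ee(\theta)=(\cos\theta,\sin\theta)$ and $\nn(\theta)=\ee(\theta+\pi/2)$. A \emph{configuration} $(z,\theta)$ consists of a reference point and a heading. The distance between two configurations is $|z-z'|+|\ee(\theta)-\ee(\theta')|$. A \emph{body} is a polygon or segment $B$. The configuration $(z,\theta)$ places the point $(p,q)\in B$ at $z+p\,\ee(\theta)+q\,\nn(\theta)$. A \emph{$k$-motion} is a curve of configurations with $\dot z=\ee(\theta)$ and with $\theta$ a $k$-Lipschitz function of time. The motions of a Dubins car are the $1$-motions.

We use two kinds of bodies, with rational parameters and $0<a<1$:
\begin{itemize}
\item the \emph{ladder} $[-a,a]\times\{0\}$, for which we set $b=0$;
\item the \emph{hexagon} with corners $(\pm a,\pm b)$ and reflex vertices $(0,\pm b')$, where $0<b'<b$.
\end{itemize}
The hexagon contains the ladder, and $b'$ may be arbitrarily close to $b$.

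\paragraph{Solutions}
An instance consists of two configurations $\UU,\VV$ and a \emph{workspace} $W$, a compact polygonal region that may have holes. Coordinates and heading vectors are rational and written in binary.

\begin{definition}
A \emph{solution} is a $1$-motion from $\UU$ to $\VV$ that keeps the body in $W$. It has \emph{clearance} $\xi$ if it keeps the $\xi$-neighborhood of the body in $W$. A \emph{$\xi$-approximate solution} is a $(1+\xi)$-motion that starts within $\xi$ of $\UU$, ends within $\xi$ of $\VV$, and keeps the body in the $\xi$-neighborhood of $W$.
\end{definition}

\subsection{Related work}
Dubins~\cite{dubins} described shortest bounded-curvature paths in the empty plane. Eriksson-Bique, Kirkpatrick and Polishchuk~\cite{ekp} developed a polygonal model of such paths and recovered his theorem as a limit. We use their discretization estimates in Section~\ref{sec:space}.

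Exact results among obstacles mostly concern a point. Fortune and Wilfong~\cite{fw} decide reachability for a point in exponential time and space. Backer and Kirkpatrick~\cite{bk} find a path in time polynomial in the input and in the number of pieces of the simplest path. Polynomial algorithms are known inside a convex polygon~\cite{convex,acmv}. For vehicles with a body, see the surveys~\cite{lsl,solovey}.

The closest lower bounds are due to Reif and Wang~\cite{rw} and to Kirkpatrick, Kostitsyna and Polishchuk~\cite{kkp}. Both papers show that finding a \emph{shortest} bounded-curvature path for a point is NP-hard. The second also shows NP-hardness of deciding whether a \emph{non-self-intersecting} path exists. We know of no published hardness result, even NP-hardness, for plain reachability of one rigid Dubins car in the plane. The classical PSPACE-hardness results in motion planning~\cite{reif,hss} use an unbounded number of degrees of freedom.

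We borrow two ideas. Storing information in exponentially small displacements of a path goes back to Canny and Reif~\cite{cr}. The way we evaluate a quantified formula with one bounded counter is due to Fearnley and Jurdzi\'nski~\cite{fj}.

\subsection{Our approach}
We confine the car to a narrow neighborhood of a network of tracks. Section~\ref{sec:tracks} shows that it must then follow the tracks approximately, though it is free to choose at a fork. Its tiny sideways offset from the track will represent an integer.

The difficulty is that a driver who has any room to steer can change the offset. Section~\ref{sec:workspace} adds obstacles that remove this room for a whole interval of offsets at once. On straight track, they hold the body at a place away from the reference point, so that the offset determines the heading. In a bend, the outer rear corner leaves one obstacle just as the turn begins, and the outer front corner reaches another just as it ends. The two obstacles are diametrically opposite with respect to the center of the turn, which forces the car to turn almost as sharply as it can.

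Each piece of track thus transmits offsets of size $\eps^{3/2}$ with error $O(\eps^2)$ (Section~\ref{sec:sound}), and all the intended offsets can be realized (Section~\ref{sec:complete}). The car therefore simulates a counter with exponentially many values for exponentially many steps, which gives PSPACE-hardness (Theorem~\ref{thm:hard}). Section~\ref{sec:space} gives the matching upper bound for the version with a gap (Theorem~\ref{thm:space}).

\section{Tracks}\label{sec:tracks}
Fix $a$, and assume throughout that $0\le b\le1/100$. Define $r,\psi,\varphi,\beta$ by
\[
r\,\ee(\psi)=(a,1+b),\qquad \varphi=2\psi,\qquad \beta=\pi/2-\psi .
\]
Then $0<\beta<\pi/4$ and $\pi/2<\varphi<\pi$, and both $\cos\varphi$ and $\sin\varphi$ are rational.

We will repeatedly use the center $w=z+\nn(\theta)$ of the left turning circle. It satisfies
\begin{equation}\label{eq:center}
\dot w=(1-\dot\theta)\,\ee(\theta).
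\end{equation}
The right rear and right front corners of the body (for the ladder, its two tips) are at
\begin{equation}\label{eq:corners}
w-r\,\ee(\theta+\psi)\qquad\text{and}\qquad w+r\,\ee(\theta-\psi).
\end{equation}

The \emph{left bend} is the smooth curve that comes along the negative $x$-axis to the origin, follows the unit circle about $(0,1)$ through the angle $\varphi$, and leaves along a ray. The \emph{right bend} is its mirror image in the $x$-axis. A \emph{pattern} is a congruent copy of one of the following:
\begin{itemize}
\item a line or a bend;
\item a \emph{fork}, formed by the left and right bends together;
\item a \emph{crossing} of two lines with directions $\varphi$ and $-\varphi$.
\end{itemize}
A \emph{run} is a motion along one of the lines or bends of the pattern, in either direction. The \emph{swept set} of the pattern is the union of the positions of the ladder over all runs.

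Reversing the time and turning the heading around takes a motion to a motion with the same ladder positions. We call this \emph{reversal}. The next lemma is proved in Appendix~\ref{app:rigid}.

\begin{lemma}\label{lem:rigid}
Let $b=0$. A $1$-motion that is defined at all real times and keeps the ladder in the swept set of a pattern is a run.
\end{lemma}

\begin{lemma}\label{lem:track}
For every $\gamma>0$ there are $\delta>0$ and $T>10$ with the following property. Let $0\le b\le\delta$. If a $(1+\delta)$-motion on $[-T,T]$ keeps the ladder within $\delta$ of the swept set of a pattern, then on $[-10,10]$ it stays within distance $\gamma$ of a run.
\end{lemma}
\begin{proof}
Otherwise take counterexamples with $\delta\to0$ and $T\to\infty$, all for one kind of pattern in standard position. Suppose that the reference points at time $0$ are bounded along a subsequence. By the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly to a $1$-motion on $\mathbb R$. Patterns and their runs depend continuously on $b$ in bounded regions. So the limit keeps the ladder in the swept set for $b=0$. It is a run by Lemma~\ref{lem:rigid}, and hence a limit of runs of the given patterns, a contradiction.

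If the reference points tend to infinity, translate them to the origin. The rays of a pattern diverge, so a subsequence of the translated patterns converges to a line. The same argument applies.
\end{proof}

\section{The workspace}\label{sec:workspace}
\subsection{Counter systems}
A \emph{counter system} consists of an integer $M$, a target $v^*\in\{0,\dots,M-1\}$, and rules $(I_j,d_j)$ for $j=1,\dots,m$, all in binary. Here $I_j$ is an interval of integers, $d_j$ is an integer, and both $I_j$ and $I_j+d_j$ lie in $[0,M-1]$. A \emph{computation} starts at $0$ and repeatedly replaces a value $v\in I_j$ by $v+d_j$, for any applicable $j$. The system is \emph{terminating} if it has no infinite computation. In that case no computation repeats a value, so each has fewer than $M$ steps.

\begin{lemma}\label{lem:counter}
From a quantified Boolean formula one can construct in polynomial time a terminating counter system in which $v^*$ is reachable if and only if the formula is true.
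\end{lemma}

This is essentially the construction of~\cite{fj}. We need termination to keep the geometric errors from accumulating, so we include a proof in Appendix~\ref{app:counter}.

\paragraph{Constants}
The following constants depend only on $a$ and are chosen in this order. First comes a small rational $\kappa$, specified in Section~\ref{sec:gates}. Next comes $\gamma\le\kappa/100$, small enough for the proof of Lemma~\ref{lem:arc}. Lemma~\ref{lem:track} then gives $T$ and a rational $\delta\le\gamma$. Finally, $b_0=\min(\delta/10,1/100)$.

Now fix the body, with $b\le b_0$. Constants in $O(\cdot)$ depend only on the body. Given a counter system, let $\eps$ be the largest power of $1/4$ with $\sqrt\eps\le1/(C_0mM^2)$, where $C_0$ is a sufficiently large constant. Put
\[
\eta=\frac{\eps^{3/2}}{2M},\qquad \xi=\eps^5 .
\]
The value $v$ will be represented by the offset $\eta v$. By the choice of $C_0$, we can make $mM\eps^2$ an arbitrarily small fraction of $\eta$.

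\subsection{The network}
We first draw a directed graph whose edges are segments with directions $0$ and $\pm\varphi$. Rounding a corner of this graph by a unit arc uses up length $c/2$ on each side, where $c=2(1+b)/a$. All edge lengths will lie in
\[
\Lambda=\{c+4ak:\ k\in\mathbb Z,\ k\ge10,\ 4ak\ge c\}.
\]
By repeating rules, assume that $(m+1)c\in4a\mathbb Z$. Let $\sigma=-\cos\varphi>0$, and take large constants $L,L'\in\Lambda$ with $L'\ge10L$.

A \emph{choice} consists of two routes with common ends on the $x$-axis. Each has three edges, of lengths $L,L',L$. Their directions are $\varphi,0,-\varphi$ on the upper route and $-\varphi,0,\varphi$ on the lower route. Place $m$ choices along the axis, joined by horizontal edges of length $L'$. Add an initial horizontal edge of length $L_1$ and a final one of length $L_2$. Return to the beginning by three edges of lengths $H,L_3,H$ and directions $\varphi,0,-\varphi$. The graph closes up exactly when
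\begin{equation}\label{eq:close}
L_1+L_2+(2m-1)L'+L_3=2\sigma(H+mL).
\end{equation}

The two edges of length $H$ cross at distance $L_3/(2\sigma)$ from their upper ends. Choose the constant $L_3\ge L$ so that this distance is within $2a/3$ of $c/2+4a\mathbb Z$. This is possible because $1/(2\sigma)$ has denominator at least $3$. Indeed, otherwise $1/\sigma$ would be an integer $N\ge2$, and $N^2-1=\tan^2\varphi$ would be a rational square.

As $H$ ranges over $\Lambda$, the number $H+mL$ takes every large value in $4a\mathbb Z$. Choose $H=O(m)$, sufficiently large, so that the right side of~\eqref{eq:close} is in $4a\mathbb Z$. The left side is a sum of $2m+2$ elements of $\Lambda$, so~\eqref{eq:close} has a solution $L_1,L_2\in\Lambda$ with $L_1,L_2\ge L'$. Apart from the one crossing pair, edges without a common vertex are at distance $\Omega(L)$.

Scale the graph by $1+\eps/a$, and round its corners by unit arcs. The result is the \emph{network}. Its length is $O(m)$. For $L$ large, it agrees with a pattern in every disk of radius $T+3$ that meets it. The two routes of a choice separate at a fork and rejoin at a reversed fork.

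Let $\Sigma$ be the set swept by the ladder along the network. Let $W_0$ be a union of grid squares of side $\delta/16$ that contains the $\delta/4$-neighborhood of $\Sigma$ and lies in its $\delta/2$-neighborhood. The workspace $W$ is the closure of what remains of $W_0$ after the \emph{blocks} described next are removed.

\subsection{Gates and guards}\label{sec:gates}
On a straight part of the network, use coordinates $X$ along it and $Y$ to its left. A \emph{gate} with center $X=0$, half-length $\ell$ and \emph{tilt} $\omega$ consists of the blocks
\[
\{X\in J,\quad b+\zeta\le|Y-\omega X|\le\kappa\},
\]
with the following parameters:
\[
\begin{array}{llll}
\text{ladder:}&\ell=a+\eps,&J=\{\ell-\eps^4\le|X|\le\ell\},&\zeta=\eps^4;\\[2pt]
\text{hexagon:}&\ell=a-\eps,&J=[-\ell,\ell],&\zeta=\eps^2.
\end{array}
\]
So a gate is a pair of pinholes for the ladder, and a corridor slightly shorter than the body for the hexagon.

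An edge of original length $E=c+4ak$ has a straight part of length $4ak+\eps E/a$. Place $k$ equally spaced gates on it, leaving length $a+\eps^2$ at each end. The space between consecutive gates then has length $2a+g$, where
\[
(k-1)g=\eps E/a-2\eps^2-2k(\ell-a).
\]
Since $4ak\le E\le8ak$, we have $2\eps\le g\le20\eps$.

The midpoints of these spaces and the ends of the arcs are called \emph{stations}. They cut the network into $O(m)$ \emph{pieces}. A piece is either an arc or a straight \emph{cell} that contains one gate.

A \emph{guard of tolerance $\rho$} at a station $X=X_0$ consists of the blocks
\[
\{|X-X_0|\le\eps^2,\quad b+\tau\le|Y|\le\kappa\}.
\]
Here $\tau$ is a rational number within $\eps^2$ of $\mu\rho$, with $\mu=1$ for the ladder and $\mu=2\exp(-1)$ for the hexagon.

To \emph{install} a rule $(I,d)$ on a horizontal edge, write $I=[\bar v-R,\bar v+R]$ and take four consecutive cells, none adjacent to an arc.
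\begin{itemize}
\item Give the first gate the tilt $-\eta\bar v/(4a)$.
\item Put a guard of tolerance $\eta(R+\frac12)$ between the second and third cells.
\item Give the fourth gate the tilt $\eta(\bar v+d)/(4a)$.
\end{itemize}
Install $(I_j,d_j+M)$ on the upper route of the $j$th choice, and $([M,2M-1],-M)$ on the final edge. All other gates have tilt $0$. Every tilt is $O(\eps^{3/2})$.

We choose $\kappa$ so that a ladder following a piece stays at distance at least $\kappa$ from all blocks, except the guards at the ends of the piece and the gates in it or in pieces sharing a station with it. This is possible because the center lines of the other gates and guards are at a distance from the ladder that is bounded below in terms of $a$. At the crossing, this uses the choice of $L_3$, which puts the crossing point at distance at least $a/3-O(\eps)$ from the gates along both tracks.

Finally, let $S_0$ be a station near the middle of the initial edge, and set
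\[
\UU=(S_0,0),\qquad \VV=\bigl(S_0+(0,\eta v^*),\,0\bigr).
\]
All coordinates are rational, and the instance is computable in polynomial time.

\section{The offset is preserved}\label{sec:sound}
Consider a $\xi$-approximate solution. Shorten it or prolong it straight by $O(\xi)$ at each end, so that it starts and ends on the line normal to the network at $S_0$. The body penetrates the blocks to depth $O(\xi)$ at most.

\subsection{Visits}
\begin{lemma}\label{lem:walk}
There are a directed walk through stations $S_0,S_1,\dots,S_N=S_0$ and times $t_0<\dots<t_N$, from the start to the end of the motion, with the following properties. At time $t_i$ the reference point is on the normal line at $S_i$. From $t_i$ to $t_{i+1}$ the motion is within $\gamma$ of a run through the piece $S_iS_{i+1}$.
\end{lemma}
\begin{proof}
For this proof only, prolong the motion straight by $T$ at both ends. The ladder stays within $\delta$ of $\Sigma$, so Lemma~\ref{lem:track} applies around every time of the original motion.

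Suppose that at time $t_i$ the motion is on the normal line at $S_i$ and within $4\gamma$ of the forward configuration there. The run given by Lemma~\ref{lem:track} passes forward through $S_i$ at a nearby time. It then traverses a piece, of length less than $4$, to a station $S_{i+1}$. Hence the motion crosses the normal line at $S_{i+1}$, again within $4\gamma$ of the forward configuration. This defines $t_{i+1}$. Within a cell the coordinate $X$ increases strictly. So the end of the motion, which is near $S_0$ and on the normal line there, is one of the times $t_i$.
\end{proof}

We call the times $t_i$ \emph{visits}. The \emph{offset} of a visit is the signed distance of the reference point to the left of the station. A visit is \emph{good} if its offset is at most $2\eps^{3/2}$ in absolute value and the heading differs from that of the track by at most $50\eps$.

Since $\gamma$ and $b$ are much smaller than $\kappa$, the body passes between the blocks of each gate or guard on its walk. It cannot go around them.

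\subsection{Cells}
\begin{lemma}\label{lem:cell}
Suppose that a cell of tilt $\omega$ is entered at a good visit with offset $y_0$. Then it is left with offset $y_0+4a\omega+O(\eps^2)$ and heading deviation at most $50\eps$. If it ends at a guard of tolerance $\rho$, then $|y_0|\le\rho+O(\eps^2)$.
\end{lemma}
\begin{proof}
The path is a graph $Y=y(X)$ with $|y''|\le2$. Put $u=y-\omega X$. The value of $u$ at the first station is
\[
u_0=y_0+2a\omega+O(\eps^2)=O(\eps^{3/2}).
\]
Let $J_-=[-2a+3\eps,-3\eps]$ and $J_+=-J_-$. The rest of the cell consists of three \emph{short} intervals, each of length at most $14\eps$.

We work on the longest initial part of the cell on which $|y'|\le100\eps$. On a short interval, $u$ changes by $O(\eps^2)$ and $y'$ by at most $28\eps$. We claim that on $J_-$ and $J_+$,
\begin{equation}\label{eq:profile}
u=u_0F+O(\eps^2),\quad u'=u_0F'+O(\eps^2),\qquad
F(X)=\begin{cases}|X|/a-1&\text{(ladder)},\\ \exp(|X|/a-2)&\text{(hexagon)}.\end{cases}
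\end{equation}

\emph{Hexagon.} The front corners have abscissas within $\eps+O(\eps^2)$ of $X+a$, because $b\le1/100$. So on $J_-$ both are in the corridor. Their heights above the axis of the gate are $u+au'\pm b+O(\eps^2)$. Hence $u+au'=O(\eps^2)$ on $J_-$. The rear corners likewise give $u-au'=O(\eps^2)$ on $J_+$. Integrating these two equations gives~\eqref{eq:profile}.

\emph{Ladder.} On $J_-$ the ladder passes through the pinhole at $X_*=-\ell+\eps^4/2$. Therefore
\[
f:=u-(X-X_*)u'=O(\eps^4).
\]
The quotient $u/(X-X_*)$ has derivative $-f/(X-X_*)^2$, and it differs from $u'$ by $f/(X-X_*)$. So $u'$ varies by $O(\eps^2)$ on each of the two parts of $J_-$ where $|X-X_*|\ge\eps^2$. It also varies by $O(\eps^2)$ between them, since $|u''|\le2$. As $u(X_*)=O(\eps^4)$, we obtain~\eqref{eq:profile} on $J_-$. The second pinhole gives it on $J_+$ in the same way.

\smallskip
In both cases $y'=O(\eps^{3/2})$ on $J_\pm$. Thus $|y'|<80\eps$ throughout, and the initial part under consideration is the whole cell. At its end, $|y'|<30\eps$ and $u=u_0+O(\eps^2)$. This proves the first assertion.

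If there is a guard, then $\omega=0$. The midpoint of the ladder passes the guard at height $y_0+O(\eps^2)$. Each front corner of the hexagon passes it when $X=a+O(\eps)$, and by~\eqref{eq:profile} their heights are then $2\exp(-1)y_0\pm b+O(\eps^2)$. In both cases $\mu|y_0|\le\tau+O(\eps^2)$.
\end{proof}

\subsection{Arcs}
\begin{lemma}\label{lem:arc}
If an arc is entered at a good visit with offset $y_0$, then it is left with offset $y_0+O(\eps^2)$ and heading deviation $O(\eps^{3/2})$.
\end{lemma}
\begin{proof}
By symmetry, take the left bend in standard position, with center $o=(0,1)$. Put
\[
P=o-r\,\ee(\psi)=(-a,-b),\qquad P'=o+r\,\ee(\psi).
\]
Up to $O(\eps^2)$, the right wall of the preceding gate ends at $P$, and the right wall of the following gate begins at $P'$.

At some time $t'$ within $O(\eps)$ of the first visit, the right rear corner is at distance $\eps^4/2$ before the end of the preceding gate, measured along the track. The heading is then $s=O(\eps)$. At some time $t''$ within $O(\gamma)$ of the second visit, the right front corner is $\eps^4/2$ past the beginning of the following gate. The heading is then $\varphi+s'$, with $|s'|\le C\gamma$. In this proof, $C$ denotes constants depending only on $a$.

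The blocks force the two corners, at these times, to be at
\[
P+\nu\,\nn(0)+O(\eps^2)\quad\text{and}\quad P'+\nu'\,\nn(\varphi)+O(\eps^2),\qquad\text{with }\nu,\nu'\ge0.
\]
Write $w(t'')-w(t')=\Delta_1\ee(\psi)+\Delta_2\nn(\psi)$. By~\eqref{eq:corners},
\begin{align*}
\Delta_1&=r(2-\cos s-\cos s')-(\nu+\nu')\cos\beta+O(\eps^2),\\
\Delta_2&=(\nu'-\nu)\sin\beta-r(\sin s+\sin s')+O(\eps^2).
\end{align*}
For small $\gamma$, the heading between $t'$ and $t''$ satisfies $|\theta-\psi|\le\pi/2-\beta/2$. Since $1-\dot\theta\ge-\xi$, integrating~\eqref{eq:center} gives
\[
|\Delta_2|\le\cot(\beta/2)\,\Delta_1+O(\xi).
\]
In particular $\Delta_1\ge-O(\xi)$, so $\nu+\nu'\le Cs'^2+O(\eps^2)$. Using the inequality once more, we get
\[
|s+s'|\le Cs'^2+O(\eps^2).
\]
We choose $\gamma$ so small that $C|s'|\le1/2$ here. Then $s'=O(\eps)$, and so each of $\nu$, $\nu'$ and $s+s'$ is $O(\eps^2)$.

At time $t'$ the reference point therefore has height $as+O(\eps^2)$. Its height changes by $O(\eps^2)$ between $t'$ and the first visit, so $s=y_0/a+O(\eps^2)$. In track coordinates centered at the second station, the reference point at time $t''$ is $(-bs',-as')+O(\eps^2)$, where $s'=-y_0/a+O(\eps^2)$. The second visit is thus within $O(\eps^{3/2})$ of $t''$, and both assertions follow.
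\end{proof}

\section{Every intended offset can be realized}\label{sec:complete}
Assign \emph{nominal offsets} to the stations of a directed walk from $S_0$ as follows. Start with $0$, add $4a\omega$ across a cell of tilt $\omega$, and make no change across an arc.

\begin{lemma}\label{lem:drive}
Suppose that a closed walk from $S_0$ has all nominal offsets at most $\eps^{3/2}$ in absolute value and ends with $\eta v^*$. Suppose also that at each guard, of tolerance $\rho$, the nominal offset is at most $\rho-\eta/2$ in absolute value. Then there is a solution with clearance $\xi$.
\end{lemma}
\begin{proof}
The motion constructed below stays within $O(\eps)$ of the walk, so the body stays well inside $W_0$. By the choice of $\kappa$, we need only check the nearby blocks.

\paragraph{Cells}
Let $y_0$ be the nominal offset at the start of a cell, and let $u_0=y_0+2a\omega$. Follow the graph $Y=\omega X+u(X)$, where for $|X|\ge\eps/2$,
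\[
u(X)=u_0(|X|-\ell)/a\quad\text{(ladder)},\qquad u(X)=u_0\exp(|X|/a-2)\quad\text{(hexagon)}.
\]
On $|X|\le\eps/2$ use the even quadratic that makes $u$ continuously differentiable.

On a side where the next piece is a cell, use this graph up to $|X|=\ell+a+\eps/2$. From there, use a cubic to reach the station with exactly the nominal offset and slope $0$. The cubic has length between $\eps/2$ and $10\eps$. It must correct the height by $O(\eps^{5/2})$ and the slope by $O(\eps^{3/2})$. So all slopes are $O(\eps^{3/2})$ and all curvatures are $O(\sqrt\eps)<1$. Along the cubics, the body is at distance at least $\eps/4$ from the gates.

Whenever the ladder comes within $\eps/4$ of a pinhole, its reference point is on the corresponding linear part of $u$. Its line then passes through the corresponding point $\pm(\ell,\omega\ell)$, and it clears the blocks by $\eps^4/2$.

A point $(p,q)$ of the hexagon satisfies $|q|\le b-\chi(a-|p|)$, where $\chi=(b-b')/a>0$. Its height above the axis of the gate is
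\[
u+pu'+q+O(\eps^3).
\]
If $a-|p|\ge\eps/4$, this is at most $b$ in absolute value. Suppose instead that $p>a-\eps/4$ and that the abscissa of the point is within $\eps/8$ of $J$. Then the reference point has $X\le-\eps/2$, so $u+au'=0$. The absolute height is therefore at most
\[
(a-p)|u'|+b-\chi(a-p)+O(\eps^3)\le b+O(\eps^3).
\]
The rear is symmetric. So the hexagon clears the gate by $\eps^2/2$. This is where the dents are needed.

\paragraph{Guards}
Let $y_0$ be the nominal offset at a guard. Both adjacent cells have tilt $0$. Consider a point of the body whose abscissa is within $2\eps^2$ of the station. For the ladder, its height is $y_0+O(\eps^2)$. For the hexagon, its absolute height is at most $b$ if $a-|p|\ge\eps$. Otherwise the reference point is at distance $a+O(\eps)$ from the station, and the height is $\mu y_0+q+O(\eps^2)$. In every case the clearance is at least $\xi$.

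\paragraph{Arcs}
Use the notation of Lemma~\ref{lem:arc}, so that the preceding gate ends at $X=-a-\eps^2$. Follow the graph of the preceding cell until the right rear corner reaches $X=-a-\eps^2/2$. That corner is then at $P-\frac12\eps^2\ee(0)+O(\eps^3)$, and the heading is $s=O(\eps^{3/2})$. By~\eqref{eq:corners},
\begin{equation}\label{eq:slack}
\langle w-o,\ee(\psi)\rangle=-\tfrac12\eps^2\sin\beta+O(\eps^3)<0.
\end{equation}
Turn left with curvature $1$ until the heading is $\psi$. By~\eqref{eq:slack}, we can now go straight for a short positive distance to reach the line through $o$ perpendicular to $\ee(\psi)$. This line is the axis of symmetry of the bend and of its two gates. Complete the turn with the reversal of the mirror image of its first half. We arrive on the graph for the next cell, with the same $u_0$.

By symmetry it suffices to check the preceding gate. Up to $O(\eps^{3/2})$, the point $(p,q)$ of the body has abscissa $(1-q)\sin\theta+p\cos\theta$. So the body is far from that gate once $\theta\ge\psi$.

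Before then, the body rotates about $w$ inside the disk of radius $r$. The right blocks lie in the half-plane
\[
\{Q:\ \langle Q-o,\ee(\psi)\rangle\le-r-\eps^2\sin\beta\},
\]
which by~\eqref{eq:slack} is at distance $\Omega(\eps^2)$ from that disk. As for the left blocks, a point can have abscissa at most $-a$ only if both $\theta$ and $p+a$ are $O(\eps^{3/2})$. Such a point has been moving in the direction of increasing $X$ and decreasing $Y$ since the rotation began. So it retains its clearance from the left blocks.
\end{proof}

\section{Hardness of reachability}
\begin{theorem}\label{thm:hard}
For every rational $a\in(0,1)$ there is $b_0>0$ with the following property. Fix as the body either the ladder or any hexagon with $0<b'<b\le b_0$. Given $W,\UU,\VV$ and a rational $\xi>0$, it is PSPACE-hard to distinguish instances that have a solution with clearance $\xi$ from instances that have no $\xi$-approximate solution. In particular, reachability is PSPACE-hard for this body, whether or not it may touch the obstacles.
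\end{theorem}
\begin{proof}
Apply Section~\ref{sec:workspace} to the counter system of Lemma~\ref{lem:counter}. If a walk reaches an installed rule $(I,d)$ with nominal offset $\eta v$, then its nominal offset is $\eta(v-\bar v)$ at the guard and $\eta(v+d)$ after the rule. Call the walk \emph{legal} if $v\in I$ at every guard that it reaches.

Consider a legal lap from $S_0$ to $S_0$ that starts with a value in $[0,M-1]$. It takes at least one upper route, because the final edge requires a value of at least $M$. It takes at most one, because each upper route requires a value below $M$ and produces a value of at least $M$. Thus legal laps correspond exactly to steps of the counter system. A legal walk has fewer than $M$ complete laps, and hence $O(mM)$ pieces. Its nominal offsets, including those up to the next guard, are at most $2M\eta=\eps^{3/2}$ in absolute value.

If $v^*$ is reachable, Lemma~\ref{lem:drive} applied to the corresponding legal walk gives a solution with clearance $\xi$.

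Conversely, take a $\xi$-approximate solution and its walk from Lemma~\ref{lem:walk}. We show by induction on $i$ that the walk is legal up to $S_i$, that the $i$th visit is good, and that its offset is within $C(i+1)\eps^2$ of the nominal one, for a suitable constant $C$. This holds for $i=0$.

Suppose that it holds for $i$. Then $i=O(mM)$, so $C(i+2)\eps^2\le\eta/8$ by the choice of $C_0$. Lemmas~\ref{lem:cell} and~\ref{lem:arc} give the error bound at the next visit and show that this visit is good. If $S_{i+1}$ has a guard, Lemma~\ref{lem:cell} also gives
\[
|v-\bar v|\le R+\tfrac12+\tfrac18+O(\eps^2/\eta)<R+1.
\]
Since $v$ and the endpoints of $I$ are integers, $v\in I$. This completes the induction.

The final offset is $\eta v^*+O(\xi)$, and it is within $\eta/8$ of $\eta v$ for a reachable integer $v$. Hence $v=v^*$.
\end{proof}

\begin{corollary}
Reachability is PSPACE-hard for a rectangular Dubins car whose width is part of the input.
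\end{corollary}
\begin{proof}
Use the instances for the ladder, with the body $[-a,a]\times[-\xi/2,\xi/2]$.
\end{proof}

\section{Discrete paths and polynomial space}\label{sec:space}
The upper bound holds for every body. It replaces smooth paths by polygonal paths with constrained lengths and turns, in the spirit of~\cite{ekp}. We use the following fact \cite[Lemmas 6.1 and 6.2]{ekp}: the chord of a $1$-motion of length $h<\pi$ has length at least $2\sin(h/2)$, and makes an angle of at most $h/2$ with the heading at either end.

\begin{theorem}\label{thm:space}
There is a polynomial-space algorithm that, given $B,W,\UU,\VV$ and $\xi\in(0,1)$, accepts if there is a solution and rejects if there is no $\xi$-approximate solution. Hence the promise problem of Theorem~\ref{thm:hard} is PSPACE-complete.
\end{theorem}
\begin{proof}
Let $R_B\ge1$ be a rational bound on the norms of the points of $B$, and put $h=\xi/(100R_B)$. The \emph{configuration of an edge} of a polygonal path consists of its first vertex and its direction. We accept if there is a polygonal path with vertices in $h^4\mathbb Z^2$ such that:
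\begin{enumerate}
\item each edge has length between $h-h^2$ and $h+h^2$;
\item each turn $\alpha$ satisfies $2\tan(\alpha/2)\le h+h^2$;
\item the configuration of each edge places $B$ within $\xi/2$ of $W$;
\item the first and last of these configurations are within $3h$ of $\UU$ and $\VV$, respectively.
\end{enumerate}
Each relevant vertex has polynomially many bits. Each condition involves at most two edges and is a first-order statement over the reals with a bounded number of variables, so it can be tested in polynomial time. A nondeterministic machine can guess the path while remembering only its last edge. Savitch's theorem then gives a deterministic polynomial-space algorithm.

Suppose that a solution exists. Prolong it straight by at most $h$, so that its length is a positive multiple of $h$. Sample it at spacing $h$ and round the samples to the grid. Rounding changes the length of a chord by at most $2h^4$ and its direction by at most $2h^3$. The quoted fact gives conditions 1 and 2. It also puts the configuration of each edge within $h$ of the corresponding configuration of the solution, which gives conditions 3 and 4.

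Conversely, given such a polygonal path, replace each corner by the circular arc tangent to its two edges at distance $(h-h^2)/2$ from the vertex. These arcs do not overlap, and their curvature is at most $(1+h)/(1-h)\le1+\xi$. Every configuration of the resulting motion is within $4h$ of the configuration of an edge. So the body stays within $\xi/2+4R_Bh\le\xi$ of $W$. The ends are within $5h\le\xi$ of $\UU$ and $\VV$. The motion is therefore a $\xi$-approximate solution.
\end{proof}

\section{Conclusion}
One rigid vehicle that moves forward in the plane can be made to carry out any polynomial-space computation. The construction uses exponentially fine coordinates. Some such feature is unavoidable in a hardness proof with a gap, since ordinary graph search runs the algorithm of Section~\ref{sec:space} in time polynomial in the input size, $1/\xi$, $R_B$ and the diameter of $W$.

We have not shown that the exact problem, with no gap, is in PSPACE, or even that it is decidable for a polygonal body. The reduction also depends on the shape of the body. It does not apply to a point, and it leaves open the case of a \emph{fixed} convex body with nonempty interior.

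\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
For a line or a crossing, the ladder lies on one line, and by continuity it stays on that line. The case of a bend follows from that of a fork. So take the fork in standard position.

Here $r^2=1+a^2$. Let $D_\pm$ be the closed disk of radius $r$ about $o_\pm=(0,\pm1)$, and let $A_\pm$ be the closed annulus with the same center and radii $1$ and $r$. The swept set $\Sigma$ consists of:
\begin{itemize}
\item two compact sets, swept along the arcs and contained in $A_\pm\cap\{x\ge-a\}$;
\item three disjoint open rays outside $D_+\cup D_-$, which start at $(-a,0)$ and $(a,\pm2)$ and along which $x\to-\infty$.
\end{itemize}
A ladder that meets an open ray lies on the line of that ray. We call the ray from $(-a,0)$ the \emph{stem}.

\paragraph{The outer circle forces the turn}
Suppose that at time $0$ a $1$-motion is tangent to the unit circle about a point $o$, and that at some time $s\in(0,\beta)$ its front tip is within distance $r$ of $o$. We claim that it follows the circle on $[0,s]$.

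By symmetry assume $w(0)=o$. By~\eqref{eq:center} and~\eqref{eq:corners}, the component of the vector from $o$ to the tip in the direction $\ee(\theta(s)-\psi)$ is
\[
r+\int_0^s(1-\dot\theta(t))\sin\bigl(\beta+\theta(s)-\theta(t)\bigr)\,dt .
\]
The sine is positive and $1-\dot\theta\ge0$. Hence $\dot\theta=1$ almost everywhere, as claimed.

\paragraph{Motions that come in along the stem}
Such a motion goes straight until its midpoint reaches the origin. Its front tip is then at $(a,0)$, and near this point $\Sigma\subset D_+\cup D_-$. By the claim, the motion starts along one of the two circles, say the upper one.

While the heading is in $(0,\varphi)$, the tip is a point of $\partial D_+$ above the $x$-axis and different from $(a,2)$. Near such a point $\Sigma\subset D_+$, so the motion continues along the circle up to heading $\varphi$. It cannot follow the circle further, because the next points of the circle are not in $\Sigma$. By the claim, the tip must therefore leave $D_+$, and so it enters the ray from $(a,2)$. The motion follows this ray forever. Thus it is a run.

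\paragraph{Vertical ladders}
We show that a vertical ladder in $\Sigma$ has midpoint $(1,\pm1)$. It misses the rays, so it lies in $A_+\cup A_-$. Let $x$ be its abscissa.

Suppose that $|x|\le a$. The vertical line meets $A_+\cup A_-$ in two outer intervals, each of length $\sqrt{r^2-x^2}-\sqrt{1-x^2}\le a$, and in a separate central part on which
\[
|y|\le\max\bigl(r-1,\ 1-\sqrt{1-a^2}\bigr)<a.
\]
None of these can hold a ladder of length $2a$.

So $|x|>a$. The line then meets $D_+$ and $D_-$ in disjoint sets, and the ladder lies in one annulus. If its midpoint is at distance $d\ge1$ from the center, then the mean squared distance of its ends from the center is $d^2+a^2\le r^2$. Hence $d=1$, and the ladder is tangent to the inner circle at its midpoint. Since $x\ge-a>-1$, the midpoint is $(1,\pm1)$.

\paragraph{Arbitrary motions}
A motion on a half-line of times that is never vertical is unbounded. Otherwise the Lipschitz function $\cos\theta$ would have constant sign and finite integral, and so would tend to $0$. Then $\dot y$ would tend to $1$ or $-1$, a contradiction.

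Now take a motion defined at all real times. If it were never vertical, then in one time direction $x$ would increase. This is impossible, because every set $\Sigma\cap\{x\ge x_0\}$ is bounded. So it is vertical at some time. After a reflection and a reversal if necessary, it is then at $(1,1)$ heading down.

Its front tip $(1,1-a)$ is on $\partial D_+$ above the $x$-axis. By the claim, the motion follows the unit circle for a short time and enters the half-strip $\{x<1,\ |y|<1\}$ with $x$ decreasing. It can never be vertical again, since that requires $x=1$. The half-lines $\{x<1,\ y=\pm1\}$ miss $\Sigma$, so it stays in the half-strip. Being unbounded, it leaves along the stem. Its reversal comes in along the stem and is therefore a run. \qed

\section{Proof of Lemma~\ref{lem:counter}}\label{app:counter}
We may assume that the formula is $\forall y_1\exists x_1\cdots\forall y_n\exists x_n\,\Phi$, where $\Phi$ is a conjunction of $k$ clauses with three literals each. Use registers
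\[
Y_1,X_1,\dots,Y_n,X_n,Z_1,\dots,Z_k,
\]
listed in increasing order of significance and initially zero. Put $m_i=2^{n-i}$. The following nondeterministic procedure starts with a round and gets stuck if a requirement fails.

\begin{description}
\item[Round.] For each $i$, choose bits $y_i$ and $x_i$, add $1+y_i$ to $Y_i$, and add $x_i$ to $X_i$. Whenever a choice makes a literal of clause $j$ true, add $1$ to $Z_j$. Then, for $j=k,\dots,1$, require $Z_j\in\{1,2,3\}$ and reset $Z_j$ to zero. Go to Check$(n)$.
\item[Check$(i)$.] Require $X_i\in\{0,m_i\}$ and reset $X_i$. Require $Y_i\in\{m_i,3m_i\}$. If $Y_i=m_i$, start a new round. Otherwise reset $Y_i$ and go to Check$(i-1)$, or accept if $i=1$.
\end{description}

We show by downward induction that, until the procedure stops, Check$(i)$ is entered once every $m_i$ rounds. This is clear for $i=n$. Suppose that it holds for $i$. At the first entry after $Y_i$ was zero, $m_i\le Y_i\le2m_i$. The check can pass only with $Y_i=m_i$, that is, with $y_i=0$ in all these rounds. At the second entry, $2m_i\le Y_i\le3m_i$. The check can pass only with $Y_i=3m_i$, that is, with $y_i=1$ in all the new rounds. So every second entry leads to Check$(i-1)$, as required.

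It follows that there are at most $2^n$ rounds and that all registers stay below $D=2^{n+2}$. An accepting execution lists the assignments to $y_1,\dots,y_n$ in lexicographic order and satisfies $\Phi$ in each round. The test on $X_i$ says that $x_i$ is constant on each block of rounds with the same $y_1,\dots,y_i$. Thus accepting executions correspond exactly to winning strategies for the existential player.

Encode the registers as the base-$D$ digits of one integer. Add a leading digit for the control state, with initial state $0$, and let $M$ be $D^{2n+k}$ times the number of control states. Choosing one bit adds a constant to an integer with a given leading digit. This is a rule, once we trim its interval so that the result stays in $[0,M-1]$. The trimming removes no reachable value.

Whenever a register is tested, all more significant registers are zero. So testing it for one given value is membership in an interval, and resetting it and changing the state adds a constant. This gives $O(n+k)$ rules, whose computations from $0$ are exactly the executions of the procedure. The system is therefore terminating. The target $v^*$ encodes the accepting state with all registers zero. \qed

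\end{document}
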